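\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\En}[1]{\mathbf{E}_n\left[#1\right]}

\title{The Clustering Coefficient of a Scale-Free Random Graph: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In M\'ori's random graph process, each new vertex sends out $m$ edges,
and a vertex attracts edges in proportion to its degree plus a
constant. Eggemann and Noble~\cite{EN} proved that, when the constant
is positive, the expected clustering coefficient after $n$ steps is an
explicit multiple of $\frac{\log n}{n}$, up to an error of $O(1/n)$.
We give a short, self-contained proof of their theorem which rests on
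a single kind of linear recurrence. It needs neither a formula for
subgraph probabilities nor a martingale concentration inequality, and
it also sharpens the error term.
\end{abstract}

\section{Introduction}
Two features are reported again and again in studies of large
networks: the degrees follow a power law~\cite{BA}, and two neighbours
of a vertex are often adjacent to each other~\cite{WS}. Preferential
attachment was put forward by Barab\'asi and Albert~\cite{BA} to
account for the first of these, and it is natural to ask how much of
the second it produces.

The usual measure is the \emph{clustering coefficient}
\[ C(G)=\frac{3N(G)}{D(G)},\qquad\text{where}\quad
D(G)=\sum_{v\in V(G)}\binom{d(v)}2,\]
$N(G)$ is the number of triangles in $G$ and $d(v)$ is the degree of
$v$. Loops and multiple edges are allowed. A loop adds two to the
degree, and a triangle is a set of three edges joining three distinct
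vertices in pairs.

For attachment proportional to degree, Bollob\'as and
Riordan~\cite{BR} found that the expected clustering coefficient has
order $(\log n)^2/n$. M\'ori~\cite{Mori02,Mori05} studied the process
in which a constant $\beta$ is added to each degree, and Eggemann and
Noble~\cite{EN} showed that for every $\beta>0$ the order drops to
$\log n/n$. Their proof starts from a formula for the probability that
a given labelled forest appears, and sums it over the various ways in
which a triangle or a pair of adjacent edges can arise. To pass to the
quotient they prove that $D$ is concentrated. This step combines a
coupling, a correlation inequality for blocks of half-edges, M\'ori's
theorem on the maximum degree and a form of the Azuma--Hoeffding
inequality with an exceptional set.

Triangles in a closely related model have since been studied by
Garavaglia and Stegehuis~\cite{GS} and by Dey and Terlov~\cite{DT},
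who obtain the limiting distribution of their number. Both papers use
a P\'olya urn representation and again sum over triples of vertices.
Ostroumova, Ryabchenko and Samosvat~\cite{ORS} give the asymptotics of
$D$, in probability, for a class of models containing M\'ori's.

Our main result is a short proof of the theorem of Eggemann and Noble,
for all $m$ and all $\beta>0$. We never ask where a triangle lies.
Instead, writing $w(v)$ for the weight with which $v$ attracts edges,
we follow the two sums
\[ P=\sum_{v}w(v)(w(v)+1)\qquad\text{and}\qquad
Q=\sum_{\text{edges }uv,\ u\ne v}w(u)w(v).\]
When a vertex is added, every existing term of either sum is
multiplied in expectation by the same deterministic factor. The new
term of $P$ is essentially constant, the new terms of $Q$ are governed
by $P$, and the new triangles are governed by $Q$. Since $P-2D$ is
deterministic, this yields both expectations. The central moments of
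$P$ satisfy a recurrence of the same kind, and this yields the
concentration.

Several of the ingredients have appeared before. The identity for
rising factorials in Lemma~\ref{le:product} is the one behind M\'ori's
martingales~\cite{Mori05}. Following triangles as they are created is
the idea of the non-rigorous rate equations of Szab\'o, Alava and
Kert\'esz~\cite{SAK} and of Barrat and Pastor-Satorras~\cite{BP}; the
latter also follow the sum of the degrees of the neighbours of a
vertex. A sum like $Q$ occurs as an error term in~\cite{ORS}, and
Curien, Duquesne, Kortchemski and Manolescu~\cite{CDKM} use
recurrences for degree-weighted subtree counts in the tree with
$\beta=0$. Our contribution is to show that $P$ and $Q$ suffice for
the whole theorem. No result from these papers is assumed.

Section~\ref{sec:model} describes the model and
Section~\ref{sec:weights} shows how products of weights evolve. The
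expectations of $N$ and $D$ are found in Section~\ref{sec:exp} and the
concentration of $D$ is proved in Section~\ref{sec:conc}. The main
theorem is stated and proved in Section~\ref{sec:final}.

\section{The model of M\'ori}\label{sec:model}
Fix a real number $\beta>0$ and an integer $m\ge1$. The tree
$G^1_{1,\beta}$ has one vertex and no edges. To obtain
$G^{t+1}_{1,\beta}$ from $G^t_{1,\beta}$, add a vertex and an edge
from it to an existing vertex $u$, called the \emph{head} of the edge,
which is chosen with probability
\[ \frac{d(u)+\beta}{(2+\beta)t-2}.\]
The graph $G^n_{m,\beta}$ is obtained from $G^{mn}_{1,\beta}$ by
identifying consecutive blocks of $m$ vertices to give
$v_1,\ldots,v_n$, keeping all $mn-1$ edges. Write $d_n(v)$ for the
degree of $v$ in $G^n_{m,\beta}$, and let $N_n=N(G^n_{m,\beta})$ and
$D_n=D(G^n_{m,\beta})$. We put
\[ \alpha=\frac1{2+\beta},\qquad \mu=m(1+\beta),\qquad
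\theta=\frac12+\alpha .\]
Note that $1-2\alpha=\alpha\beta$ and that, because $\beta>0$, we have
$2\alpha<\theta<1$.

The \emph{weight} of $v$ is $w_n(v)=d_n(v)+m\beta$, which is the sum of
$d(u)+\beta$ over the block forming $v$. Let $W_n$ be the largest
weight in $G^n_{m,\beta}$. We write $\mathbf{E}_n$ and $\Pr_n$ for
expectation and probability conditional on $G^{mn}_{1,\beta}$.
Implied constants may depend on $m$, $\beta$ and other fixed
parameters, but not on $n$, on the vertices involved or on the outcome
of the process.

In the step from $G^n_{m,\beta}$ to $G^{n+1}_{m,\beta}$, the vertex
$v_{n+1}$ sends out $m$ edges in turn, with heads $h_1,\ldots,h_m$.
Call $v_1,\ldots,v_n$ \emph{old}, and let $w_{n,j}(v)$ be the weight of
an old vertex $v$ once $j$ of these edges are present. Given
everything before the $j$th edge, $h_j=v$ with probability
$w_{n,j-1}(v)/s_j$, where $s_j=(2+\beta)(mn+j-1)-2$. Thus
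\begin{equation}\label{eq:s}
\frac1{s_j}=\frac{\alpha}{mn}(1+O(1/n)).
\end{equation}
The $j$th edge is a loop with probability $((j-1)(1+\beta)+l)/s_j$,
where $l$ is the number of loops among the previous $j-1$. Hence the
number $L$ of loops at $v_{n+1}$ is independent of $G^{mn}_{1,\beta}$,
and
\begin{equation}\label{eq:loops}
w_{n+1}(v_{n+1})=\mu+L,\qquad 0\le L\le m,\qquad \Pr(L>0)=O(1/n).
\end{equation}

\section{Weights in $\mathbf{G^n_{m,\beta}}$}\label{sec:weights}
Let $x^{(k)}=x(x+1)\cdots(x+k-1)$ and let
\[ \lambda_{n,k}=\prod_{j=1}^m\left(1+\frac k{s_j}\right)
=1+\frac{k\alpha}{n}+O(1/n^2).\]

\begin{lemma}\label{le:product}
Let $M_j=\prod_{v\text{ old}}w_{n,j}(v)^{(k_v)}$, where the $k_v$ are
non-negative integers with sum $k$. Given everything before the $j$th
edge, the expectation of $M_j$ is $(1+k/s_j)M_{j-1}$. In particular
$\En{M_m}=\lambda_{n,k}M_0$.
\end{lemma}
\begin{proof}
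The head is the old vertex $v$ with probability $w_{n,j-1}(v)/s_j$,
and then the product increases by $k_vM_{j-1}/w_{n,j-1}(v)$. A loop
leaves it unchanged. Now sum over $v$.
\end{proof}

The next lemma tells us what we need about the new edges. The
indicator of an event $A$ is written $I_A$.

\begin{lemma}\label{le:edges}
For distinct old vertices $u,v$ and distinct $i,j\in\{1,\ldots,m\}$,
\begin{equation}\label{eq:two}
{\Pr}_n(h_i=u,\ h_j=v)
=\left(\frac{\alpha}{mn}\right)^2w_n(u)w_n(v)(1+O(1/n)).
\end{equation}
For every old vertex $v$ and every $i\in\{1,\ldots,m\}$,
\begin{equation}\label{eq:one}
\En{I_{h_i=v}\,w_{n+1}(v)}=\frac{\alpha}{mn}\,w_n(v)^{(2)}(1+O(1/n)).
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ and $v$ be old vertices, possibly equal. Given everything
before the $i$th edge, the expectation of $I_{h_i=u}\,w_{n,i}(v)$ is
$w_{n,i-1}(u)(w_{n,i-1}(v)+I_{u=v})/s_i$. Apply
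Lemma~\ref{le:product} with $k=1$ to the later edges and with $k=2$ to
the earlier ones. For $i\le l\le m$ this gives
\[ \En{I_{h_i=u}\,w_{n,l}(v)}=\frac{w_n(u)(w_n(v)+I_{u=v})}{s_i}
\prod_{r<i}\left(1+\frac2{s_r}\right)
\prod_{i<r\le l}\left(1+\frac1{s_r}\right).\]
Both products are $1+O(1/n)$, and $1/s_i$ is given by~\eqref{eq:s}.
Taking $u=v$ and $l=m$ proves~\eqref{eq:one}. For~\eqref{eq:two} we
may assume by symmetry that $i<j$; take $l=j-1$ and divide by $s_j$.
\end{proof}

All our recurrences are solved by the following standard observation.

\begin{lemma}\label{le:rec}
Let $0\le a<b$ and let $\rho_n=1+a/n+O(1/n^2)$ be positive.
\begin{enumerate}
\item[(i)] If $x_n\ge0$ and $x_{n+1}\le\rho_nx_n+O(n^{b-1})$, then
$x_n=O(n^b)$.
\item[(ii)] If $a<1$ and $x_{n+1}=\rho_nx_n+c+O(n^{b-1})$ for a
constant $c$, then $x_n=cn/(1-a)+O(n^b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\rho_i\le e^{\rho_i-1}$, we have
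$\rho_k\cdots\rho_{n-1}=O((n/k)^a)$ uniformly for $1\le k\le n$.
Iterating the inequality in (i) therefore gives
$x_n=O\left(\sum_{k=1}^nk^{b-1}(n/k)^a\right)=O(n^b)$. For (ii), the
sequence $y_n=cn/(1-a)$ satisfies $y_{n+1}=\rho_ny_n+c+O(1/n)$, so (i)
applies to $|x_n-y_n|$.
\end{proof}

Now let $R_{n,k}=\sum_{i=1}^nw_n(v_i)^{(k)}$ and $P_n=R_{n,2}$. By
Lemma~\ref{le:product} and~\eqref{eq:loops},
\begin{equation}\label{eq:R}
\En{R_{n+1,k}}=\lambda_{n,k}R_{n,k}+\E{(\mu+L)^{(k)}},
\end{equation}
where the last term is deterministic and equal to $\mu^{(k)}+O(1/n)$.
Take expectations. For $k=2$, Lemma~\ref{le:rec}(ii) with $a=2\alpha$
and $b=\theta$ gives
\begin{equation}\label{eq:P}
\E{P_n}=\frac{\mu(\mu+1)}{\alpha\beta}\,n+O(n^\theta).
\end{equation}
For any fixed $k\ge1$, Lemma~\ref{le:rec}(i) with $a=k\alpha$ and
$b=k\alpha+1$ gives
\begin{equation}\label{eq:W}
\E{W_n^k}\le\E{R_{n,k}}=O(n^{k\alpha+1}).
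\end{equation}

\section{Calculation of Expectations}\label{sec:exp}
The two constants that appear in the main theorem are
\begin{align*}
c_1&=m(m-1)\frac{(1+\beta)^2}{\beta^2}
+m(m-1)^2\frac{(1+\beta)^3}{\beta^2(2+\beta)},\\
c_2&=\frac{2+5\beta}{2\beta}m^2+\frac{2-\beta}{2\beta}m.
\end{align*}

\subsection{Expected Number of Triangles}
\begin{proposition}\label{pr:tri}
There is a constant $c_0$, depending only on $m$ and $\beta$, such
that $\E{N_n}=c_1\log n+c_0+O(n^{\theta-1})$.
\end{proposition}
\begin{proof}
Let $Q_n$ be the sum of $w_n(u)w_n(v)$ over the edges $uv$ of
$G^n_{m,\beta}$ that are not loops, with parallel edges counted
separately. By Lemma~\ref{le:product}, these edges contribute
$\lambda_{n,2}Q_n$ to $\En{Q_{n+1}}$. The new edges contribute
$(\mu+L)Z$ to $Q_{n+1}$, where
\[ Z=\sum_{i=1}^m\sum_{v\text{ old}}I_{h_i=v}\,w_{n+1}(v).\]
By~\eqref{eq:one}, $\En{Z}=(\alpha/n)P_n(1+O(1/n))$. Also
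$Z\le m(W_n+m)\le m(\sqrt{P_n}+m)$ and $L$ is independent of $P_n$.
Since $\E{\sqrt{P_n}}\le\sqrt{\E{P_n}}=O(\sqrt n)$ and
$\E{L}=O(1/n)$, it follows that $\E{LZ}=O(n^{-1/2})$.
Using~\eqref{eq:P} and $\theta>1/2$, we obtain
\[ \E{Q_{n+1}}=\lambda_{n,2}\E{Q_n}+\frac{\mu^2(\mu+1)}{\beta}
+O(n^{\theta-1}),\]
and so, by Lemma~\ref{le:rec}(ii),
\[ \E{Q_n}=\frac{\mu^2(\mu+1)}{\alpha\beta^2}\,n+O(n^\theta).\]

A triangle created by $v_{n+1}$ consists of an edge $uv$ of
$G^n_{m,\beta}$, with $u\ne v$, and two new edges with heads $h_i=u$
and $h_j=v$. For each edge $uv$ there are $m(m-1)$ choices of $(i,j)$.
Hence, by~\eqref{eq:two},
\begin{align*}
\E{N_{n+1}-N_n}
&=m(m-1)\left(\frac{\alpha}{mn}\right)^2\E{Q_n}(1+O(1/n))\\
&=\frac{(m-1)\alpha\mu^2(\mu+1)}{m\beta^2}\cdot\frac1n+O(n^{\theta-2}).
\end{align*}
Writing $\mu+1=(2+\beta)+(m-1)(1+\beta)$ shows that the coefficient of
$1/n$ is $c_1$. As $\theta<1$, the error terms form a convergent
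series whose tail is $O(n^{\theta-1})$. Summing over $n$ completes the
proof.
\end{proof}

\subsection{Expectation of $\mathbf{\sum_{v\in V(G)}\binom{d(v)}2}$}
\begin{proposition}\label{pr:adj}
The difference $P_n-2D_n$ is deterministic, and
$\E{D_n}=c_2n+O(n^\theta)$.
\end{proposition}
\begin{proof}
We have $(d+m\beta)^{(2)}=2\binom d2+(m\beta+1)(2d+m\beta)$, and the
degrees sum to $2(mn-1)$. Therefore
\[ P_n=2D_n+(m\beta+1)\big((4+\beta)mn-4\big).\]
The result now follows from~\eqref{eq:P}, because
\[ \frac{\mu(\mu+1)}{\alpha\beta}-m(m\beta+1)(4+\beta)
=\frac{2+5\beta}{\beta}m^2+\frac{2-\beta}{\beta}m=2c_2.\qedhere\]
\end{proof}

\section{Concentration of $\mathbf{\sum_{v\in V(G)}\binom{d(v)}2}$}
\label{sec:conc}
We bound the central moments of $P_n$ by expanding one step at a time,
as is classical for martingales (see for example~\cite{DFJ}). The only
tool is the following inequality.

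\begin{lemma}\label{le:binom}
For each even $p\ge2$ there is a constant $K$ such that, for all real
$x,y$ and all $n\ge1$,
\[ (x+y)^p\le(1+1/n)x^p+px^{p-1}y+Kn^{p/2-1}y^p.\]
\end{lemma}
\begin{proof}
Let $t=2^pn$ and $2\le j\le p$. If $|y|\le|x|/\sqrt t$ then
$|x^{p-j}y^j|\le x^p/t$, and otherwise
$|x^{p-j}y^j|\le t^{p/2-1}y^p$. Use these bounds in the binomial
expansion, whose coefficients sum to $2^p$.
\end{proof}

Since $\theta=(4+\beta)/(4+2\beta)$, the next theorem is the
concentration result of~\cite{EN}, with the same exponent.

\begin{theorem}\label{th:conc}
For all $\eta>\theta$ and $\gamma>0$,
\[ \Pr\left(|D_n-\E{D_n}|\ge n^\eta\right)=O(n^{-\gamma}).\]
\end{theorem}
\begin{proof}
Let $X_n=P_n-\E{P_n}$, which equals $2(D_n-\E{D_n})$ by
Proposition~\ref{pr:adj}, and let $Y_n=P_{n+1}-\En{P_{n+1}}$.
By~\eqref{eq:R},
\[ X_{n+1}=\lambda_{n,2}X_n+Y_n\qquad\text{and}\qquad\En{Y_n}=0.\]
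Raising a weight $w$ by one raises $w^{(2)}$ by $2(w+1)$, so
\[ 0\le P_{n+1}-P_n\le2m(W_n+m)+(\mu+m)^{(2)}.\]
As $W_n\ge m\beta$, this shows that $|Y_n|=O(W_n)$. Fix an even
$p\ge2$. Then $\E{Y_n^p}=O(n^{p\alpha+1})$ by~\eqref{eq:W}. Apply
Lemma~\ref{le:binom} with $x=\lambda_{n,2}X_n$ and $y=Y_n$. The middle
term has expectation zero, and so
\[ \E{X_{n+1}^p}\le(1+1/n)\lambda_{n,2}^p\E{X_n^p}+O(n^{p\theta}).\]
Lemma~\ref{le:rec}(i), with $a=2p\alpha+1$ and $b=p\theta+1$, gives
$\E{X_n^p}=O(n^{p\theta+1})$. By Markov's inequality the probability
in the statement is $O(n^{1-p(\eta-\theta)})$, and it remains to take
$p\ge(\gamma+1)/(\eta-\theta)$.
\end{proof}

\section{Expected clustering coefficient}\label{sec:final}
The first assertion below is the main theorem of~\cite{EN}. The second
refines it and takes no extra work.

\begin{theorem}\label{th:main}
Let $\beta>0$ and $m\ge1$, and let $c_0,c_1,c_2$ be as in
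Section~\ref{sec:exp}. Then
\[ \E{C(G^n_{m,\beta})}=\frac{3c_1\log n}{c_2n}+O(1/n).\]
More precisely, whenever $0<\delta<\beta/(4+2\beta)$,
\[ \E{C(G^n_{m,\beta})}=\frac{3(c_1\log n+c_0)}{c_2n}+O(n^{-1-\delta}).\]
\end{theorem}
\begin{proof}
If $m=1$ then the graph is a tree, its clustering coefficient is zero
for $n\ge3$, and $c_0=c_1=0$. So let $m\ge2$. Every degree is then at
least two, which gives $D_n\ge n$. At most $m$ edges join any two
vertices, so each new vertex creates at most $m\binom m2$ triangles,
which gives $N_n\le m^3n$.

Since $1-\theta=\beta/(4+2\beta)$, we may choose $\eta$ with
$\theta<\eta<1-\delta$. Let $B$ be the event that
$|D_n-\E{D_n}|\ge n^\eta$. Outside $B$, Proposition~\ref{pr:adj} gives
$D_n=c_2n+O(n^\eta)$ and hence $1/D_n=1/(c_2n)+O(n^{\eta-2})$. On $B$
we use only that $N_n/D_n$ and $N_n/n$ are at most $m^3$. Therefore
\[ \E{\frac{3N_n}{D_n}}=\frac{3\E{N_n}}{c_2n}
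+O\left(n^{\eta-2}\E{N_n}+\Pr(B)\right).\]
By Proposition~\ref{pr:tri} and Theorem~\ref{th:conc} with $\gamma=2$,
the right-hand side is
\[ \frac{3(c_1\log n+c_0)}{c_2n}+O(n^{\eta-2}\log n),\]
and $n^{\eta-2}\log n=O(n^{-1-\delta})$ by the choice of $\eta$.
\end{proof}

\section{Conclusion}
The expected clustering coefficient of the M\'ori graph can be read
off from the recurrences for two quadratic sums of weights. These
recurrences also indicate why $\beta=0$ is exceptional, a point raised
in~\cite{EN} and examined by other methods in~\cite{GS,DT}. Their
common multiplier is $1+2\alpha/n+O(1/n^2)$, and solving each one
introduces a factor $1/(1-2\alpha)$. This happens once for $D$ and
twice for $N$, which accounts for the $1/\beta$ in $c_2$ and the
$1/\beta^2$ in $c_1$. When $2\alpha=1$, a recurrence of this form
produces a logarithm instead, in agreement with the orders $n\log n$
and $(\log n)^3$ found for the two expectations in~\cite{BR}. Our
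concentration argument needs $2\alpha<\theta<1$ and does not cover
that case.

\begin{thebibliography}{99}

\bibitem{BA}
A.-L. Barab\'asi and R.~Albert.
\newblock Emergence of scaling in random networks.
\newblock {\em Science}, 286(5439):509--512, 1999.

\bibitem{BP}
A.~Barrat and R.~Pastor-Satorras.
\newblock Rate equation approach for correlations in growing network
models.
\newblock {\em Physical Review E}, 71:036127, 2005.

\bibitem{BR}
B.~Bollob\'as and O.~M. Riordan.
\newblock Mathematical results on scale-free random graphs.
\newblock In S.~Bornholdt and H.~G. Schuster, editors, {\em Handbook of
Graphs and Networks}, pages 1--34. Wiley-VCH, 2003.

\bibitem{CDKM}
N.~Curien, T.~Duquesne, I.~Kortchemski, and I.~Manolescu.
\newblock Scaling limits and influence of the seed graph in
preferential attachment trees.
\newblock {\em Journal de l'\'Ecole polytechnique, Math\'ematiques},
2:1--34, 2015. arXiv:1406.1758.

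\bibitem{DT}
P.~S. Dey and G.~Terlov.
\newblock Limiting distributions of triangle counts in linear
preferential attachment models.
\newblock arXiv:2605.28776, 2026.

\bibitem{DFJ}
S.~W. Dharmadhikari, V.~Fabian, and K.~Jogdeo.
\newblock Bounds on the moments of martingales.
\newblock {\em Annals of Mathematical Statistics}, 39:1719--1723, 1968.

\bibitem{EN}
N.~Eggemann and S.~D. Noble.
\newblock The clustering coefficient of a scale-free random graph.
\newblock {\em Discrete Applied Mathematics}, 159:953--965, 2011.
arXiv:0804.3032.

\bibitem{GS}
A.~Garavaglia and C.~Stegehuis.
\newblock Subgraphs in preferential attachment models.
\newblock {\em Advances in Applied Probability}, 51:898--926, 2019.
arXiv:1806.10406.

\bibitem{Mori02}
T.~F. M\'ori.
\newblock On random trees.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica},
39:143--155, 2002.

\bibitem{Mori05}
T.~F. M\'ori.
\newblock The maximum degree of the {B}arab\'asi--{A}lbert random tree.
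\newblock {\em Combinatorics, Probability and Computing}, 14:339--348,
2005.

\bibitem{ORS}
L.~Ostroumova, A.~Ryabchenko, and E.~Samosvat.
\newblock Generalized preferential attachment: tunable power-law degree
distribution and clustering coefficient.
\newblock In {\em Algorithms and Models for the Web Graph}. Springer,
2013. arXiv:1205.3015.

\bibitem{SAK}
G.~Szab\'o, M.~Alava, and J.~Kert\'esz.
\newblock Structural transitions in scale-free networks.
\newblock {\em Physical Review E}, 67:056102, 2003.

\bibitem{WS}
D.~J. Watts and S.~H. Strogatz.
\newblock Collective dynamics of `small-world' networks.
\newblock {\em Nature}, 393(6684):440--442, 1998.

\end{thebibliography}
\end{document}
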